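\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Cb}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fl}{\mathfrak l}
\newcommand{\Fd}{\mathfrak d}
\newcommand{\Ft}{\mathfrak t}
\newcommand{\ot}{\otimes}
\newcommand{\odots}{\otimes\cdots\otimes}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
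\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf SAYD-twisted cocycles and characteristic classes of foliations in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Rangipour and S\"utl\"u constructed SAYD-twisted cyclic cocycles in codimensions 1 and 2, and used them to carry the cohomology of the truncated Weil algebra into cyclic cohomology. We give a closed formula for such a cocycle in every codimension $n$. We prove that the cup product with it is an isomorphism onto the periodic Hopf-cyclic cohomology of $\Hc_n$, and that it agrees with the Connes--Moscovici map on every characteristic class. Neither the degree of the cocycle nor the truncation of its coefficients can be lowered, and every other twisted Hopf-cyclic $n$-cocycle induces a scalar multiple of the same map. The construction and the comparison extend to equivariant principal bundles with connected unimodular structure group and arbitrary connection.
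\end{abstract}

\tableofcontents

\section{Introduction}

Let a group $\Gamma\subset\Diff^+(\Rb^n)$ act on the bundle $F^+$ of oriented frames of $\Rb^n$, and put $\Ac=C_c^\infty(F^+)\rtimes\Gamma$. The characteristic classes of framed foliations of codimension $n$ come from the truncated Weil algebra $W_n$ of $g\ell_n$. The simplicial Chern--Weil construction, followed by the map $\Phi$ of Connes \cite{Con}, sends them to $HP(\Ac)$. By the work of Connes and Moscovici \cite{CM98}, this passes through an isomorphism
\[
\ch:H(W_n)\longrightarrow HP(\Hc_n,\Cb_\delta),
\]
where $\Hc_n$ is their Hopf algebra of transverse symmetries.

\medskip
\noindent Rangipour and S\"utl\"u \cite{RS} proposed another route. Let $\Kc=U(g\ell_n)$, and let $V_n$ be the algebra of polynomials on $g\ell_n$ modulo those of degree greater than $n$. This is a stable anti-Yetter--Drinfeld (SAYD) module, and $HP(\Kc,V_n)\cong H(W_n)$ by \cite{RS12}. Given one twisted cyclic cocycle $\vp\in C^n_\Kc(\Ac,V_n)$, the cup product of \cite{KR,Ran} defines a map $\chi_\vp$ on all these classes at once. They found $\vp$ for $n=1$, and for $n=2$ by solving for fifteen unknown coefficients. They compared the resulting classes with those of Connes and Moscovici for $n=1$, and for the fundamental class when $n=2$.

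\medskip
\noindent Cocycles for the individual classes are available for all $n$. Moscovici \cite{Mos} transferred the Vey basis to $HP(\Hc_n,\Cb_\delta)$ by means of $\ch$. Earlier, Gorokhovsky \cite{Gor02} obtained secondary classes in cyclic cohomology from the Hopf algebra of forms on $GL_n$. Other approaches appear in \cite{MR11,RSY}. None of these works produces the twisted cocycle, and we know of no construction of it for $n\ge3$.

\medskip
\noindent The present paper settles the existence, the meaning and the uniqueness of $\chi_\vp$ for all $n$. Theorem \ref{thm-cocycle} gives the cocycle as
\begin{equation}\label{intro-phi}
\vp(v\ot a_0\odots a_n)=\Tr(v\,a_0\,\partial a_1\cdots\partial a_n),\qquad
\partial a=\theta^k\big(X_k(a)+\delta^b_k(a)Y_b\big),
\end{equation}
where $\Tr$ is a twisted trace on vertical differential operators. For $n=1,2$ this is the cocycle of \cite{RS}. Our main result, Theorem \ref{thm-main}, states that
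\[
\chi_\vp\circ J=\ch,\qquad\text{and hence}\qquad
\chi_\vp:HP^\bullet(\Kc,V_n)\xrightarrow{\ \cong\ }HP^{\bullet+n}(\Hc_n,\Cb_\delta).
\]
Here $J$ is an explicit quasi-isomorphism from $W_n$ to the Hopf-cyclic complex of $\Kc$. In Theorems \ref{thm-class} and \ref{thm-rigid} we compute the equivariant Hopf-cyclic cohomology generated by $\vp$, show that degree $n$ and truncation $n$ are optimal, and prove that $\chi_\vp$ is unique up to a scalar.

\medskip
\noindent Several ideas in the proofs come from elsewhere. Formula \eqref{intro-phi} is an equivariant version of Connes' transverse fundamental cocycle. Its deformation is modelled on the JLO formula \cite{JLO}, as adapted to connections by Gorokhovsky \cite{Gor99} and to simplicial forms by Angel \cite{Ang}. The end point of the deformation is suggested by the equivariant forms with generalized coefficients of Kumar and Vergne \cite{KV}. The map $J$ is patterned on the equivariant Hochschild--Kostant--Rosenberg map of Block and Getzler \cite{BG}. Cup products are handled by a cyclic variant of the polynomial forms of Sullivan and Dupont \cite{Sul,Dup}.

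\medskip
\noindent We work over $\Cb$, sum over repeated tensor indices, and write $\Delta u=u_{(1)}\ot u_{(2)}$. Tensor products and commutators of graded algebras obey the Koszul sign rule. Forms on parameter spaces are moved to the left before a trace or an integral over a manifold is applied. We put $\ve_p=(-1)^{p(p-1)/2}$.

\section{Preliminaries}

The first two subsections fix the complexes and recall the map $\ch$. The third sets up a model of cyclic cohomology in which the cup product is a product of forms.

\subsection{Hopf-cyclic complexes with polynomial coefficients}

Let $G$ be a connected unimodular Lie group with complexified Lie algebra $\Fg$. Fix a real basis $Y_1,\dots,Y_m$ with dual basis $R^a$, and put
\[
\Kc=U(\Fg),\qquad V_N=S(\Fg^*)/S^{>N}(\Fg^*),\qquad R=R^aY_a.
\]
The SAYD structure of $V=V_N$ consists of the coaction $v\mapsto e^Rv$ and the action $(v\cdot Y)(\xi)=\frac{d}{ds}|_{s=0}\,v(\xi+s[Y,\xi])$. Unimodularity gives the stability relation
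\begin{equation}\label{stable}
(R^av)\cdot Y_a=0.
\end{equation}
In all formulas, the $R^a$ multiply the coefficient $v$.

Let $C^q(\Kc,V)=V\ot_\Kc\Kc^{\ot q+1}$. For a $\Kc$-module algebra $\Ac$, let $C^q_\Kc(\Ac,V)$ be the space of functionals $\psi$ on $V\ot\Ac^{\ot q+1}$ such that
\[
\psi(v\cdot Y\ot a_0\odots a_q)=\sum_j\psi(v\ot a_0\odots Ya_j\odots a_q).
\]
These are cocyclic modules \cite[\S2.1]{RS}, with
\begin{align*}
\Ft(v\ot k^0\odots k^q)&=v\ot k^1\odots k^q\ot e^Rk^0,\\
(\Ft\psi)(v\ot a_0\odots a_q)&=\psi(v\ot e^{-R}a_q\ot a_0\odots a_{q-1}).
\end{align*}
The coface $\Fd_i$ applies $\Delta$ to $k^i$, respectively multiplies $a_i$ and $a_{i+1}$. The last coface is $\Ft\Fd_0$. For nonunital $\Ac$ we omit the codegeneracies. The pairing
\begin{equation}\label{pairing}
(v\ot k^0\odots k^q,\ \psi)\longmapsto\big[(a_0,\dots,a_q)\mapsto\psi(v\ot k^0a_0\odots k^qa_q)\big]\in C^q(\Ac)
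\end{equation}
commutes with these operators. The cup product of cyclic cocycles $x,\psi$ of degrees $p,q$ is the shuffle sum \cite{Ran,RS}
\begin{equation}\label{cup}
x\cup\psi=\sum_{\s\in{\rm Sh}(p,q)}\sgn(\s)\big(\Fd_{\s(p+q)-1}\cdots\Fd_{\s(p+1)-1}x,\ \Fd_{\s(p)-1}\cdots\Fd_{\s(1)-1}\psi\big).
\end{equation}

The Weil algebra $W$ has odd generators $\vt^a$ and even generators $R^a$. With $\vt=\vt^aY_a$, its differential is $d_W\vt=R-\vt^2$, $d_WR=R\vt-\vt R$. Its truncation is $W_N=\Lambda\Fg^*\ot V_N$. We write $\Ic=\bigoplus_p\Ic^p$ for the invariant polynomials and $\Ic_N$ for their image in $V_N$.

\subsection{The Connes--Moscovici map}\label{sub-CM}

Let $P\to M$ be a principal $G$-bundle over an oriented $n$-manifold. Let a discrete group $\Gamma$ act by bundle automorphisms that preserve the orientation of $M$. Fix a connection $\om=\om^aY_a$, put $\nu=\om^1\cdots\om^m$, and orient $P$ by the orientation of $M$ followed by $\nu$. The algebra $\Ac=C_c^\infty(P)\rtimes\Gamma$ has the rules $U_g^*f=(g^*f)U_g^*$ and $U_g^*U_h^*=U_{hg}^*$, and $\Kc$ acts on it by vertical vector fields.

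Our cochains vanish on monomials $a_j=f_jU^*_{g_j}$, $0\le j\le q$, unless $g_q\cdots g_0=1$. In that case we write
\begin{equation}\label{hom}
\rho_j=g_j\cdots g_0,\qquad\rho_{-1}=\rho_q,\qquad\tilde f_j=\rho_{j-1}^*f_j.
\end{equation}
Multiplying $a_i$ and $a_{i+1}$ deletes $\rho_i$ and multiplies $\tilde f_i$ and $\tilde f_{i+1}$. Rotating the $a_j$ rotates the pairs $(\tilde f_j,\rho_j)$, up to a common translation $(\tilde f_j,\rho_j)\mapsto(g^*\tilde f_j,\rho_jg)$.

\medskip
\noindent The \emph{frame case} is $P=F^+$, $G=GL_n^+$, $\Gamma=\Diff^+(\Rb^n)$ and $\om=y^{-1}dy$. Statements for subgroups of $\Gamma$ follow by restriction. Let $\theta=y^{-1}dx$, with dual horizontal fields $X_k$. Then $g^*\theta=\theta$ and $g^*\om^a=\om^a+\gamma^a_k(g)\theta^k$. The Hopf algebra $\Hc=\Hc_n$ is generated by $X_k$, $Y_a$ and the operators $\delta^a_{k\ell_1\dots\ell_r}$, which multiply $fU_g^*$ by $\gamma^a_{k\ell_1\dots\ell_r}(g)=X_{\ell_r}\cdots X_{\ell_1}\gamma^a_k(g)$. The elements $Y_a$ and $\delta^a_k$ are primitive, and
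\[
\Delta X_k=X_k\ot1+1\ot X_k+\delta^a_k\ot Y_a.
\]
Integration of the coefficient of $U_1^*$ against $\theta^1\cdots\theta^n\nu$ is a trace $\tau$. It satisfies $\tau(h(a)b)=\tau(aS_\delta(h)(b))$, where $\delta$ is the character extending the trace of $g\ell_n$ and $S_\delta$ is the twisted antipode. The map
\[
h^1\odots h^q\longmapsto\tau\big(a_0h^1(a_1)\cdots h^q(a_q)\big)
\]
embeds the cocyclic module $C(\Hc,\Cb_\delta)$ in $C(\Ac)$ \cite{CM98,CM05}. The cochains in its image are called \emph{characteristic}. The equivariant complex $C_\Kc(\Hc,V,\Cb_\delta)$ of \cite{RS} is thereby identified with the set of $\psi\in C_\Kc(\Ac,V)$ for which every $\psi(v\ot-)$ is characteristic.

\begin{remark}\label{rem-char}
Suppose a cochain is the integral, against $\theta^1\cdots\theta^n\nu$, of $\prod_ju_j(\tilde f_j)$ times a polynomial in the $\gamma^a_{k\dots}(\rho_j)$, where the $u_j$ are words in the $X_k$ and $Y_a$. Then it is characteristic. Indeed, $Y_a$ commutes with $\rho^*$, we have $X_k\rho^*=\rho^*X_k+\gamma^a_k(\rho)\rho^*Y_a$, and $\gamma^a_{k\dots}(\rho_j)a_0\cdots a_j=\delta^a_{k\dots}(a_0\cdots a_j)$. One then applies the coproduct and removes the operator on $a_0$ by means of $S_\delta$.
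\end{remark}

Let $\Bc^q$ be the space of maps $\mu:\Gamma^{q+1}\to\Omega(P)$ with $\mu(\rho_0g,\dots,\rho_qg)=g^*\mu(\rho_0,\dots,\rho_q)$, extended multilinearly. In the frame case we keep only polynomials in $\theta^k$, $\om^a$ and the $\gamma^a_{k\dots}(\rho_j)$. The alternating maps form the Bott complex. Let $\Omega(\Delta^q)$ denote the polynomial forms on the simplex with coordinates $t_0,\dots,t_q$, differential $d$ and orientation $dt_1\cdots dt_q$. The Dupont algebra $\Dc$ consists of the sequences $\alpha_q\in\Omega(\Delta^q)\ot\Bc^q$ of bounded degree with two properties: $\alpha_q$ is symmetric in the pairs $(t_j,\rho_j)$, and on the face $t_i=0$ it equals $\alpha_{q-1}$ with $\rho_i$ omitted. We give it the differential $D=d_P-d$. Integration over simplices is a chain map $\oint$ to the Bott complex, whose differential in group degree $p$ is $(-1)^pd_P-d_\Gamma$. Put
\[
\hat\om=\sum_jt_j\rho_j^*\om,\qquad\hat\Theta=D\hat\om+\tfrac12[\hat\om,\hat\om].
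\]
As $\hat\Theta$ is horizontal of positive degree along $P$, the assignment $\vt\mapsto\hat\om$, $R\mapsto\hat\Theta$ defines a map of DG algebras $\cw:W_n\to\Dc$.

Let $\mu$ be a Bott $p$-cochain with values in forms of degree $\dim P-r$, and let $\ell=p+r$. In the notation \eqref{hom}, Connes' map \cite[III.2.$\delta$, Thm.~14]{Con} to the $(b,B)$-complex expands to
\begin{multline}\label{Phi}
\Phi(\mu)(a_0,\dots,a_\ell)=(-1)^{pr}\ve_r\frac{p!}{(\ell+1)!}\sum_{i=0}^\ell\ \sum_{\s\in{\rm Sh}(r,p)}\sgn(\s)\int_P\tilde f_0\,d_P\tilde f_{\s(1)}\cdots d_P\tilde f_{\s(r)}\\
\cdot\tilde f_{\s(r+1)}\cdots\tilde f_{\s(\ell)}\ \mu\big(\rho_i,\ \rho_{\s(r+1)}-\rho_{\s(r+1)-1},\dots,\rho_{\s(\ell)}-\rho_{\s(\ell)-1}\big).
\end{multline}
We set $\ch=\Phi\circ\oint\circ\cw$. Other sign conventions for the Bott complex change $\ch$ by a sign in each degree. We shall use the following known result, which combines \cite[Thm.~11]{CM98} with the Gelfand--Fuks theorem. In this form it is proved in \cite[\S\S1, 3]{Mos}.

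\begin{theorem}[Connes--Moscovici, Moscovici]\label{thm-CM}
In the frame case $\ch$ takes values in characteristic cochains and induces an isomorphism $H(W_n)\to HP(\Hc_n,\Cb_\delta)$.
\end{theorem}

\subsection{Polynomial forms and the cup product}

Consider the graded commutative algebra
\[
\Sc_q=\Cb[t_0,\dots,t_q]/({\textstyle\sum}t_j-1)\ot\Lambda(\eta_0,\dots,\eta_q),
\]
with indices taken modulo $q+1$. Define odd derivations by
\[
dt_j=\eta_j-\eta_{j+1},\quad d\eta_j=0,\qquad\iota t_j=0,\quad\iota\eta_j=1.
\]
They square to zero and anticommute. We have $\ker\iota=\Omega(\Delta^q)$ and $\Sc_q=\Omega(\Delta^q)\ot\Lambda(\eta_0)$. One may think of $q+1$ points on a circle, with $t_j$ the length of the arc following the $j$th point. The face map $\pi_i:\Sc_q\to\Sc_{q-1}$ sets $t_i=0$ and $\eta_i=\eta_{i+1}$ and renumbers, keeping $\eta_0$. The rotation $\varrho$ lowers all indices by one.

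For a cocyclic module $C$, let $T^k(C)$ be the space of sequences of $k$-forms $x_q\in\Sc_q\ot C^q$ such that
\begin{equation}\label{T}
\pi_ix_q=\Fd_ix_{q-1}\quad(0\le i\le q),\qquad(\varrho\ot\Ft)x_q=x_q.
\end{equation}
The condition for $i=q$ follows from the others, because $\pi_q\varrho=\pi_0$. Then $T(C)=\bigoplus_kT^k(C)$ is a mixed complex. Its cyclic complex is $\Tot^k=T^k\oplus T^{k-2}\oplus\cdots$, and its periodic complex is $T(C)$ itself, both with differential $d+\iota$. The pairing \eqref{pairing} and the product of forms give a product
\begin{equation}\label{product}
T(C(\Kc,V))\ot T(C_\Kc(\Ac,V))\longrightarrow T(C(\Ac)),
\end{equation}
for which $d$ and $\iota$ are derivations.

Put $\lambda=(-1)^k\Ft$ on $C^k$. Recall that the cyclic cohomology of $C$ is that of the mixed complex $\tilde C^k=C^k\oplus C^{k-1}$ with
\[
\tilde b(x',x'')=(bx',(1-\lambda)x'-b'x''),\qquad\tilde B(x',x'')=\big({\textstyle\sum_j}\lambda^jx'',0\big).
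\]
A cyclic cocycle $x$ appears here as $(x,0)$, and a normalized $(b,B)$-cochain as $(x,x(1,-))$. Let $\int:\Sc_q\to\Cb$ set $\eta_0=0$ and integrate over $\Delta^q$. Note that $\eta_1\cdots\eta_q=dt_1\cdots dt_q$ when $\eta_0=0$. For $x\in T^k(C)$ define
\[
\Int x=(x',x'')=\Big(\int x_k,\ \int t_{k-1}\,\iota x_{k-1}\Big).
\]

\begin{lemma}\label{lem-T}
The map $\Int$ is a quasi-isomorphism of mixed complexes. For cyclic cocycles $x,\psi$ of degrees $p,q$, the product induced by \eqref{product} is
\[
[x/p!]\cdot[\psi/q!]=[x\cup\psi/(p+q)!].
\]
\end{lemma}

\begin{proof}
Stokes' formula gives $(dx)'=bx'$. The rotation multiplies the orientation of $\Delta^q$ by $(-1)^q$. Hence $\sum t_j=1$ gives $(\iota x)'=\sum_j\lambda^jx''$, and clearly $(\iota x)''=0$. Finally,
\[
(dx)''=-\int d(t_k\iota x_k)+\int\iota(\eta_0x_k)-\int\iota(\eta_kx_k)=-b'x''+x'-\lambda x'.
\]

Filter $T(C)$ by the conditions $x_0=\dots=x_{q-1}=0$, and filter $\tilde C$ by the summands $C^j$ with $j\ge q$. Both filtrations are complete in each degree. Compatible polynomial forms on the faces of a simplex extend to the simplex \cite{Sul}, and the extension can be averaged over $\varrho\ot\Ft$. So the $q$th graded piece of $T(C)$ consists of all invariant elements of $\Sc_q\ot C^q$ that vanish on the faces. The forms in $\Sc_q$ vanishing on the faces have $d$-cohomology $H(\Delta^q,\partial\Delta^q)\ot\Lambda(\sum_j\eta_j)$, and $\varrho$ acts on it by $(-1)^q$. The graded piece thus has cohomology $\ker(1-\lambda)\subset C^q$ in each of the degrees $q$ and $q+1$. The map $\Int$ sends these two copies isomorphically to the kernel and the cokernel of $1-\lambda$. This proves the first claim.

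Let $e_0,\dots,e_k$ be the vertices of $\Delta^k$. Since $bx=0$, there is a unique constant $p$-form $x^\sharp_k$ whose value on $(e_{j_1}-e_{j_0},\dots,e_{j_p}-e_{j_0})$, for $j_0<\dots<j_p$, is the image of $x$ under the corresponding injection $[p]\to[k]$. Since $\lambda x=x$, these forms satisfy \eqref{T}. They are killed by $d$ and $\iota$, and $\Int x^\sharp=(x/p!,0)$. Evaluating $x^\sharp\psi^\sharp$ on the positive basis $e_{p+q}-e_j$, $0\le j<p+q$, gives \eqref{cup}. The simplex has volume $1/(p+q)!$ in this basis.
\end{proof}

\section{SAYD-twisted cyclic cocycles in arbitrary codimension}

We first construct a twisted trace and a one-parameter family of cocycles. Its initial value is $\vp$, and its final value is used in Section \ref{sec-char}. We then expand $\vp$ in the generators of $\Hc_n$ and compute the cohomology it generates.

\subsection{A twisted trace}

Let $\Omega_h$ be the algebra of horizontal forms on $P$, on which $\Fg$ acts by Lie derivatives. Inside ${\rm End}(\Omega_h)\rtimes\Gamma$, the multiplication operators, $\Kc$ and $\Gamma$ generate an algebra
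\[
\Ec\cong\Omega_h\ot\Kc\ot\Cb\Gamma.
\]
Let $\Ec_c\supset\Ac$ be the ideal of elements with compactly supported coefficients. We identify a horizontal $\Fg$-valued form $\beta$ with the operator $\beta^aY_a$. If $\beta$ is $\Ad$-equivariant, this operator commutes with $\Fg$.

The covariant derivative $\nabla=d_P-\om^aY_a$ acts on $\Omega_h$ and commutes with $\Fg$. It satisfies $\nabla^2=-\Theta$, where $\Theta$ is the curvature. The derivation $\partial=[\nabla,-]$ preserves $\Ec$, since
\begin{equation}\label{partial}
\partial\alpha=\nabla\alpha,\qquad\partial Y=0,\qquad\partial U_g^*=(g^*\om-\om)U_g^*.
\end{equation}

Define a pairing of $S(\Fg^*)$ with $\Kc$ by the formal identity $\langle v,e^{-\xi}\rangle=v(\xi)$, $\xi\in\Fg$. It identifies $V_N^*$ with the elements of $\Kc$ of order at most $N$. Testing on $u=e^{-\xi}$ gives
\begin{equation}\label{dual}
\langle v,[Y,u]\rangle=\langle v\cdot Y,u\rangle,\qquad u_{(1)}\langle v,u_{(2)}\rangle=\langle e^{-R}v,u\rangle.
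\end{equation}
On $S(\Fg^*)\ot\Ec_c$ we put
\[
\Tr(v\,\alpha u)=\langle v,u\rangle\int_P\alpha\,\nu,\qquad\Tr(v\,\alpha uU_g^*)=0\quad(g\ne1).
\]
Let $\kappa=\exp(-R^a\ad Y_a)$, an algebra map $\Ec\to\Ec[[R^1,\dots,R^m]]$. It does not raise the order in $\Kc$, so only finitely many of its terms contribute to a trace.

\begin{lemma}\label{lem-trace}
For homogeneous $e\in\Ec_c$ and $e'\in\Ec$,
\begin{gather*}
\Tr(v\,[Y,e])=\Tr((v\cdot Y)\,e),\qquad\Tr(v\,\partial e)=0,\\
\Tr(v\,ee')=(-1)^{|e||e'|}\Tr(v\,\kappa(e')e).
\end{gather*}
In particular $\Tr(v\,[e',e])=0$ whenever $e'$ commutes with $\Fg$.
\end{lemma}

\begin{proof}
For a horizontal $n$-form $\alpha$, the form $\alpha\nu$ does not depend on the connection. So $\int\alpha\nu$ is $\Gamma$-invariant. It is $G$-invariant by unimodularity. With \eqref{dual} this gives the first identity. If $\alpha$ is horizontal of degree $n-1$, then $\alpha\,d_P\nu=0$ and $(\nabla\alpha)\nu=d_P(\alpha\nu)$. This gives the second.

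The elements $e'$ that satisfy the third identity for all $v$ and $e$ are closed under products, so we check generators. For $e'=U_g^*$ it is $\Gamma$-invariance. For $e'=\beta\in\Omega_h$ it follows from $u\beta=u_{(1)}(\beta)u_{(2)}$ and \eqref{dual}. For $e'=Y$ write $\kappa(Y)=A^bY_b$, with $A^b$ power series in $R$. By $G$-invariance we must show
\[
\langle v,uY\rangle=\langle vA^b,Y_bu\rangle.
\]
Put $\check v(y)=v(-\log y)$ for $y\in G$ near $1$. Then $\langle v,u\rangle=(u\check v)(1)$, with $u$ acting as a left-invariant operator, and $\check A^b(y)=(\Ad_yY)^b$. If $Y_b^{\rm r}$ denotes the right-invariant field, the required identity follows from $Y\check v=Y^{\rm r}_b(\check A^b\check v)$. This holds because $Y=\check A^bY^{\rm r}_b$ and $Y^{\rm r}_b\check A^b=-{\rm tr}\ad(\Ad_yY)=0$.
\end{proof}

\subsection{A family of twisted cocycles}

Adjoin a parameter $z$ with differential $d_z$, and extend scalars to $\Cb[z,dz]\ot\Sc_q$. Put
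\[
Q=d+\iota+d_z,\qquad D=d_P-Q.
\]
On $\Dc$ this agrees with the previous $D$. Given the data \eqref{hom}, attach to the $j$th arc the connection
\[
\om_j=(1-z)\rho_j^*\om+z\hat\om,\qquad\nabla_j=D-\om_j^aY_a,\qquad\Theta_j=D\om_j+\tfrac12[\om_j,\om_j].
\]
As before, $\nabla_j$ acts on horizontal forms, commutes with $\Fg$, and has square $-\Theta_j$. The form $\Theta_j$ is horizontal of positive degree along $P$, so the operator $\Theta_j$ is nilpotent. Define
\[
F_j=\tilde f_j+\eta_j(\nabla_{j-1}\circ\tilde f_j-\tilde f_j\circ\nabla_j),\qquad E_j=e^{-t_j\Theta_j}.
\]
The bracket in $F_j$ equals $\nabla_{j-1}(\tilde f_j)+\tilde f_j(\om_j-\om_{j-1})$, so $F_j$ has coefficients in $\Ec_c$. We set
\begin{equation}\label{Xi}
\Xi_q(v\ot a_0\odots a_q)=\Tr(v\,F_0E_0F_1E_1\cdots F_qE_q).
\end{equation}
Let $\Xi^0$ and $\Xi^1$ be its restrictions to $z=0$ and $z=1$.

\begin{proposition}\label{prop-Xi}
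The elements $\Xi^0$ and $\Xi^1$ are cohomologous $(d+\iota)$-cocycles of $T(C_\Kc(\Ac,V_n))$. In the frame case this holds in $T(C_\Kc(\Hc,V_n,\Cb_\delta))$.
\end{proposition}

\begin{proof}
Put $Z=F_0E_0\cdots F_qE_q$. Each operator $Y_a$ in $Z$ comes with a horizontal form of positive degree, and so does each $\eta_j$. Hence $Z$ has order at most $n$ in $\Kc$ and degree at most $n$ in the $\eta_j$. Thus $\Xi$ factors through $V_n$ and has bounded degree.

The commutator $[Y,F_j]$ is $F_j$ with $f_j$ replaced by $Yf_j$, and $[Y,E_j]=0$. So $\Xi_q$ is equivariant by Lemma \ref{lem-trace}. Likewise $\kappa(F_qE_q)$ is $F_qE_q$ with $f_q$ replaced by $e^{-R}f_q$. A common translation of the data conjugates $Z$ by some $U_g^*$. The third identity of Lemma \ref{lem-trace} therefore gives rotation invariance for $q\ge1$. For $q=0$ it follows from \eqref{stable}. On the face $t_i=0$, $\eta_i=\eta_{i+1}$, with $i<q$, we have $E_i=1$ and
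\[
F_iF_{i+1}=\tilde f_i\tilde f_{i+1}+\eta_i(\nabla_{i-1}\circ\tilde f_i\tilde f_{i+1}-\tilde f_i\tilde f_{i+1}\circ\nabla_{i+1}),
\]
and the remaining connections do not involve $\rho_i$. This proves \eqref{T}.

Since $D\eta_j=-1$, we have $F_j=-(\nabla_{j-1}\circ\eta_j\tilde f_j+\eta_j\tilde f_j\circ\nabla_j)$. Together with $\nabla_j^2=-\Theta_j$ this gives
\[
\nabla_{j-1}F_j-F_j\nabla_j=\eta_j(\Theta_{j-1}F_j-F_j\Theta_j),\qquad[\nabla_j,E_j]=(\eta_j-\eta_{j+1})\Theta_jE_j.
\]
Move $\nabla_q=\nabla_{-1}$ through $Z$. For $j<q$, the term in which $\Theta_j$ is inserted next to $E_j$ has coefficient $-\eta_j+(\eta_j-\eta_{j+1})+\eta_{j+1}=0$. What remains is
\[
[\nabla_q,Z]=\eta_0[\Theta_q,Z].
\]
On the other hand $[\nabla_q,Z]=\partial Z-[\om_q-\om,Z]-QZ$. Both $\Theta_q$ and $\om_q-\om$ commute with $\Fg$, so Lemma \ref{lem-trace} gives $Q\Xi=0$. Integrating the coefficient of $dz$ over $[0,1]$ gives a primitive of $\Xi^1-\Xi^0$.

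In the frame case all coefficients of $\Xi(v\ot-)$ are characteristic by Remark \ref{rem-char}.
\end{proof}

At $z=0$ we have $\om_j=\rho_j^*\om$, and inserting the $U^*_{g_j}$ gives
\begin{equation}\label{Xi0}
\Xi^0_q(v\ot a_0\odots a_q)=\Tr\Big(v\prod_{j=0}^q(a_j+\eta_j\partial a_j)e^{-t_j\Theta}\Big).
\end{equation}
Its components have degrees $n,n-2,\dots$, so it defines a class in $HC^n_\Kc(\Ac,V_n)$.

\subsection{The cocycle in codimension $n$}

For the rest of this section we are in the frame case. A tensor $h^1\odots h^q\ot u$ in $\Hc^{\ot q}\ot\Kc$ will denote the cochain
\begin{equation}\label{tensor}
v\ot a_0\odots a_q\longmapsto\langle v,u\rangle\,\tau\big(a_0h^1(a_1)\cdots h^q(a_q)\big).
\end{equation}
Write $h^{[j]}$ for $h$ placed in the $j$th factor of $\Hc^{\ot n}\ot\Kc$, and put
\[
\mathbb X_{j,k}=X_k^{[j]}+(\delta^b_k)^{[j]}\sum_{i=j+1}^{n+1}Y_b^{[i]},\qquad1\le j,k\le n.
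\]

\begin{theorem}\label{thm-cocycle}
For every $n\ge1$, the cochain $\vp=\Tr(v\,a_0\,\partial a_1\cdots\partial a_n)$ is a cyclic $n$-cocycle in $C_\Kc(\Hc_n,V_n,\Cb_\delta)\subset C_\Kc(\Ac,V_n)$. In the notation \eqref{tensor} it is the ordered determinant
\begin{equation}\label{det}
\vp=\sum_{\s\in S_n}\sgn(\s)\,\mathbb X_{n,\s(n)}\cdots\mathbb X_{2,\s(2)}\mathbb X_{1,\s(1)}.
\end{equation}
Moreover $\Int\Xi^0=(\ve_n\vp/n!,0)$.
\end{theorem}

\begin{proof}
Here $\Theta=0$, so \eqref{Xi0} has pure degree $n$. Hence $d\Xi^0$ and $\iota\Xi^0$ vanish separately. It follows that $\Int\Xi^0=(\ve_n\vp/n!,0)$ and that this pair is $\tilde b$-closed. Thus $b\vp=0$ and $\lambda\vp=\vp$.

By \eqref{partial}, $\partial a=\theta^k(X_k(a)+\delta^b_k(a)Y_b)$ and $[Y_b,\partial a]=\partial(Y_ba)$. Expand $\partial a_1\cdots\partial a_n$ starting from the right. When the operator $Y_b$ in $\partial a_j$ is moved to the right, it either acts on some $a_i$ with $i>j$, or it reaches the end of the product. In tensor notation this is right multiplication by $\sum_{i>j}Y_b^{[i]}$. The product of the $\theta^k$ supplies the sign, and \eqref{det} follows.
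\end{proof}

\begin{example}
For $n=1$ we get $X\ot1+\delta_1\ot Y$. As $\langle R^1,Y\rangle=-1$, this is the cocycle of \cite[\S3.4]{RS}. For $n=2$, formula \eqref{det} is the antisymmetrization in the lower indices $1,2$ of
\begin{multline*}
(X_1\ot X_2+\delta_1^a\ot X_2Y_a)\ot1\\
+(X_1\ot\delta^a_2+\delta^a_1\ot X_2+\delta^b_1\ot\delta^a_2Y_b)\ot Y_a+\delta^a_1\ot\delta^b_2\ot Y_bY_a.
\end{multline*}
This is the final cocycle of \cite[\S3.5]{RS}. The symmetric part of $Y_bY_a$ gives the component $\vp_2$ there. Its commutator part gives the term written there with the (reduced) coproduct of $\delta^a_{12}-\delta^a_{21}$.
\end{example}

\subsection{Equivariant Hopf-cyclic cohomology of $\Hc_n$}

Put $\Cc=\bigcup_NC_\Kc(\Hc,V_N,\Cb_\delta)$. By \eqref{dual} and \eqref{tensor}, $\Cc^q$ is the subspace of $\Hc^{\ot q}\ot\Kc$ on which $\ad Y=\delta(Y)$ for all $Y\in\Fg$. Its Hochschild coboundary is the cobar differential of $\Hc$ with coefficients in the comodule $\Kc$, and
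\[
\Ft(h^1\odots h^q\ot u)=S_\delta(h^1)\cdot(h^2\odots h^q\ot u_{(1)})\ot u_{(2)}.
\]
The algebra $\Ic$ acts on this cocyclic module by $(c\psi)(v\ot-)=\psi(cv\ot-)$.

Let $\Fc\subset\Hc$ be the commutative Hopf algebra generated by the $\delta^a_{k\dots}$. The ordered monomials in the $X_k$ and $Y_a$ form a basis of $\Hc$ over $\Fc$. The \emph{order} of a tensor is its total degree in the $X_k$ and $Y_a$, the last factor included. The tensors of order at most $N$ form a cocyclic submodule
\[
\Cc_{\le N}\subset C_\Kc(\Hc,V_N,\Cb_\delta),\qquad\Cc_{\le\infty}=\Cc.
\]
By \eqref{det}, $\vp\in\Cc_{\le n}$.

We need two classical facts. Let $L_1$ be the Lie algebra of formal vector fields on $\Rb^n$ without constant and linear terms.
\begin{enumerate}
\item[(a)] The Hopf algebra $\Fc$ is the coordinate ring of the prounipotent group of $L_1$. Its cobar cohomology is the continuous cohomology $H(L_1)$. Antisymmetrized tensors of the $\delta^a_k$ correspond, up to nonzero constants, to exterior products of second Taylor coefficients \cite{MR09,MR11}.
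\item[(b)] The space $(H^p(L_1)\ot\Lambda^r\langle\theta^1,\dots,\theta^n\rangle)^\Fg$ vanishes for $p\ne r$. For $p=r\le n$, the substitution $R^a\mapsto\delta^a_k\theta^k$ identifies $\Ic^p$ with it. This is the invariant-theoretic step of the Gelfand--Fuks theorem \cite[\S2.2]{Fuks}; see also \cite[Thm.~3.25]{MR09}.
\end{enumerate}

\begin{theorem}\label{thm-class}
Let $n\le N\le\infty$. The Hochschild cohomology of $\Cc_{\le N}$ is concentrated in degree $n$, where it is the free $\Ic_n$-module generated by $[\vp]$. Consequently, with $S$ the periodicity operator,
\[
HC^q(\Cc_{\le N})=\begin{cases}\Ic_n\cdot S^k[\vp]\cong\Ic_n,&q=n+2k,\ k\ge0,\\0,&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Cohomology commutes with increasing unions, so let $N$ be finite. Filter lexicographically by the pair (order, degree in the $X_k$). The term $\delta^a_k\ot Y_a$ of $\Delta X_k$ has lower filtration than $X_k$. Hence ${\rm gr}\,\Hc=\Fc\ot S(X)\ot S(Y)$ is a tensor product of Hopf algebras, and ${\rm gr}\,\Kc=S(Y)$. The cobar complex of $S(Y)$ with coefficients in itself has cohomology $\Cb$. That of $S(X)$ with trivial coefficients has cohomology $\Lambda(X)$. So the graded cobar complex has cohomology $H(L_1)\ot\Lambda(X)$, with $\Lambda^j(X)$ in filtration $(j,j)$.

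All these spaces are sums of finite-dimensional tensor representations of $g\ell_n$. Taking the part on which $\ad=\delta$ is therefore exact. Since $\Lambda^{n-p}(X)$ is $\Lambda^p(\theta)$ twisted by $\delta$, fact (b) shows that the cohomology of ${\rm gr}\,\Cc_{\le N}$ lies in degree $n$. It consists of one copy of $\Ic^p$ in filtration $(n-p,n-p)$ for each $0\le p\le n$.

An element $c\in\Ic^p$ acts on the last factor by $u\mapsto u_{(1)}\langle c,u_{(2)}\rangle$, which lowers the order by at least $p$. Thus $c\vp=0$ for $p>n$. For $p\le n$, the part of $c\vp$ in filtration $(n-p,n-p)$ comes from those terms of \eqref{det} that have $p$ factors $\delta^b_k$ and have all their $Y_b$ in the last place. It is a nonzero constant times the antisymmetrization of
\[
\sum_\s\sgn(\s)\,\frac{\partial^pc}{\partial R^{b_1}\cdots\partial R^{b_p}}\ \delta^{b_1}_{\s(1)}\odots\delta^{b_p}_{\s(p)}\ot X_{\s(p+1)}\odots X_{\s(n)}.
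\]
By (a) and (b), this represents a nonzero multiple of $c$ in the copy of $\Ic^p$ found above. The Hochschild statement follows. Connes' exact sequence gives the cyclic one.
\end{proof}

\section{The characteristic map in arbitrary codimension}\label{sec-char}

We return to the general data of Subsection \ref{sub-CM}, and define
\[
\chi_\vp:HC^\bullet(\Kc,V_n)\longrightarrow HC^{\bullet+n}(\Ac)
\]
as the product \eqref{product} with $[\Xi^0]$. It commutes with periodicity. In the frame case it takes values in $HC(\Hc_n,\Cb_\delta)$. There, by Lemma \ref{lem-T} and Theorem \ref{thm-cocycle}, a cyclic $p$-cocycle $x$ has image
\[
\chi_\vp[x]=\ve_n\frac{p!}{(p+n)!}\,[x\cup\vp].
\]
So it is the map of \cite{RS}, up to this normalization. We now write down the classes in its source and identify their images.

\subsection{From the Weil algebra to Hopf-cyclic cochains}

Put $s_j=t_0+\dots+t_{j-1}$, so that $s_0=0$ and $ds_j=\eta_0-\eta_j$. Consider the even group-like elements
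\[
k_j=e^{s_jR}(1+\eta_j\vt)\in\Sc_q\ot W_N\ot\Kc.
\]
Let $\Ber$ take the coefficient of $\vt^1\cdots\vt^m$, written on the right, and then pass to $V_N\ot_\Kc\Kc^{\ot q+1}$. For $w\in W_N$ define
\begin{equation}\label{J}
J(w)_q=\Ber\big((k_0\odots k_q)\,w\big).
\end{equation}

\begin{proposition}\label{prop-J}
The map $J$ takes values in $T(C(\Kc,V_N))$ and satisfies $(d+\iota)J=-Jd_W$. It induces an isomorphism $H(W_N)\to HP(\Kc,V_N)$.
\end{proposition}

\begin{proof}
Write $\mathbf k=k_0\odots k_q$. On the $i$th face, $i<q$, we have $k_i\ot k_{i+1}=\Delta k_i$. The operator $\varrho\ot\Ft$ multiplies every $k_j$ on the left by $e^{t_qR}$. By \eqref{stable} this acts trivially on $V_N\ot_\Kc\Kc^{\ot q+1}$. This proves \eqref{T}.

Next,
\[
dk_j=(\eta_0-\eta_j)Rk_j,\qquad\iota k_j=e^{s_jR}\vt,\qquad d_Wk_j=e^{s_jR}\vt-\vt k_j-\eta_jRk_j.
\]
Hence $(d+\iota)\mathbf k=(d_W+\vt+\eta_0R)\mathbf k$, where $\vt$ and $R$ act diagonally from the left. The term $\eta_0R$ vanishes under $\Ber$ by \eqref{stable}. We also have $\Ber\circ(d_W+\vt)=0$. Indeed, for $\beta\in\Lambda\Fg^*$ the element $d_W\beta$ has no component of top exterior degree, by unimodularity. Moreover $d_Wv=-\vt^a(v\cdot Y_a)$, and this cancels the action of $\vt$ across $\ot_\Kc$. The Leibniz rule now gives $(d+\iota)J(w)=-J(d_Ww)$.

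Give $\Lambda^{m-p}\Fg^*\ot V_N$ degree $p$. Then $J$ preserves degrees. Up to sign, it intertwines the Koszul part of $d_W$ with $d$, and the Chevalley--Eilenberg part with $\iota$. Filter by polynomial degree in $V_N$. On the associated graded, the Koszul differential vanishes and the coaction is trivial. There $w\mapsto J(w)'$ is, up to nonzero constants, the antisymmetrization $V_N\ot\Lambda^p\Fg\to V_N\ot\Kc^{\ot p}$. This is a quasi-isomorphism to the cobar complex, because $\Kc\cong S(\Fg)$ as a coalgebra. Since $b'$ is acyclic here, Lemma \ref{lem-T} shows that $J$ is a quasi-isomorphism of mixed complexes, up to the above sign.
\end{proof}

The existence of such an isomorphism is due to \cite{RS12}. Formula \eqref{J} provides complete cocycles for all classes.

\begin{example}
The element $J(1)$ is killed by both $d$ and $\iota$. Hence
\[
\sum_{\s\in S_m}\sgn(\s)\int_{0\le s_1\le\dots\le s_m\le1}e^{s_1R}Y_{\s(1)}\odots e^{s_mR}Y_{\s(m)}\,ds\ \in V_N\ot\Kc^{\ot m}
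\]
is a cyclic cocycle. For $m=N=1$ it is $1\ot Y+\frac12R^1\ot Y^2$, as in \cite[\S4.1]{RS}. For $g\ell_2$ it completes, up to a constant factor, the fundamental cocycle whose leading term is given in \cite[\S4.2]{RS}.
\end{example}

\subsection{Comparison with the Connes--Moscovici map}

For $\alpha\in\Dc$ put
\[
\Psi(\alpha)_q(a_0,\dots,a_q)=\int_P\ \prod_{j=0}^q(\tilde f_j+\eta_jd_P\tilde f_j)\ \alpha_q(t;\rho_0,\dots,\rho_q).
\]

\begin{lemma}\label{lem-Psi}
We have $\Psi(\alpha)\in T(C(\Ac))$ and $(d+\iota)\Psi=-\Psi D$. If $D\alpha=0$, then $\Psi(\alpha)$ represents the periodic class of $\Phi(\oint\alpha)$. In the frame case all this holds within characteristic cochains.
\end{lemma}

\begin{proof}
The map $f\mapsto f+\eta\,d_Pf$ is multiplicative. With the symmetry and covariance of $\alpha$, this gives \eqref{T}. Each factor $\tilde f_j+\eta_jd_P\tilde f_j$ is $D$-closed, so Stokes' formula on $P$ gives $(d+\iota)\Psi=-\Psi D$. In the frame case, Remark \ref{rem-char} applies to $\Psi(\alpha)$ for every $\alpha\in\Dc$.

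The map $\oint$ is a quasi-isomorphism \cite{Dup}. For our version of $\Dc$ this follows from the filtration used in Lemma \ref{lem-T}. The $q$th graded piece has $d$-cohomology $(H(\Delta^q,\partial\Delta^q)\ot\Bc^q)^{S_{q+1}}$, which is the space of alternating cochains, and the degree along $P$ is bounded. A chain map right inverse to $\oint$ is given by the Whitney forms
\[
\mu^\sharp=\mu(\bar\rho,d\bar\rho,\dots,d\bar\rho),\qquad\bar\rho=\sum_it_i\rho_i,\qquad d\bar\rho=\sum_j\eta_j(\rho_j-\rho_{j-1}).
\]
So a closed $\alpha$ is cohomologous in $\Dc$ to $(\oint\alpha)^\sharp$. It remains to compute $(x',x'')=\Int\Psi(\mu^\sharp)$.

In degree $\ell=p+r$, set $\eta_0=0$. Then $r$ of the variables $\eta_1,\dots,\eta_\ell$ come with some $d_P\tilde f_j$, and the other $p$ come from the factors $d\bar\rho$, in $p!$ possible orders. Moving them to the left in increasing order gives the sign $(-1)^{pr}\ve_r\sgn(\s)$. Since $\int_{\Delta^\ell}t_i=1/(\ell+1)!$, we obtain \eqref{Phi}. Thus $x'=\Phi(\mu)$.

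If $a_0=1$, then $\rho_0=\rho_\ell$, and the integrand depends on $t_0,t_\ell$ only through their sum. Integrating over the ways to split this sum produces the weight $t_{\ell-1}$ in the definition of $x''$. Hence $x''=x'(1,-)$, as required for a $(b,B)$-cochain.
\end{proof}

\begin{lemma}\label{lem-key}
For every $w\in W_n$ we have $J(w)\cdot\Xi^1=\Psi(\cw(w))$.
\end{lemma}

\begin{proof}
At $z=1$ all arcs carry the connection $\hat\om$. So $F_j$ is multiplication by $(1+\eta_j\hat\nabla)\tilde f_j$, where $\hat\nabla f=d_Pf-\hat\om^aY_af$. The operator $\hat\Theta=\hat\Theta^aY_a$ is an even derivation. It kills each $\hat\Theta^b$, because $[\hat\Theta,\hat\Theta]=0$. Therefore
\begin{equation}\label{exp}
e^{s\hat\Theta}=\sum_r\frac{s^r}{r!}\hat\Theta^{a_1}\cdots\hat\Theta^{a_r}Y_{a_1}\cdots Y_{a_r},\qquad\langle v,e^{-\hat\Theta}\rangle=v(\hat\Theta).
\end{equation}
Moving all the $E_j$ to the right in \eqref{Xi} gives
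\[
\Xi^1_q(v\ot a_0\odots a_q)=\int_P\ \prod_{j=0}^qe^{-s_j\hat\Theta}\big((1+\eta_j\hat\nabla)\tilde f_j\big)\ v(\hat\Theta)\,\nu.
\]
To pair with $J(w)$ we replace $\tilde f_j$ by $e^{s_jR}(1+\eta_j\vt)\tilde f_j$. The factor $v(\hat\Theta)$ turns each $R^a$ into $\hat\Theta^a$. As $\hat\nabla$ commutes with $\Fg$, formula \eqref{exp} shows that $e^{s_jR}$ cancels $e^{-s_j\hat\Theta}$. Hence
\[
(J(w)\cdot\Xi^1)_q(a_0,\dots,a_q)=\int_P\Ber\Big(\prod_{j=0}^q\big(\tilde f_j+\eta_j(\hat\nabla\tilde f_j+\vt^aY_a\tilde f_j)\big)\ w(\vt,\hat\Theta)\Big)\,\nu.
\]
No sign appears, since all the factors that we moved are even. For a polynomial in $\vt$ with horizontal coefficients, the integral of $\Ber(-)\,\nu$ equals the integral of the polynomial evaluated at $\vt=\hat\om$. Indeed, only horizontal degree $n$ and degree $m$ in $\vt$ contribute, and $\hat\om-\om$ is horizontal. Finally $\hat\nabla f+\hat\om^aY_af=d_Pf$, and we obtain $\Psi(\cw(w))$.
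\end{proof}

\begin{theorem}\label{thm-main}
Let $G$ be connected and unimodular, and let $P\to M$ be a $\Gamma$-equivariant principal $G$-bundle with any connection, as in Subsection \ref{sub-CM}. Then
\[
\chi_\vp\circ J=\ch:H(W_n)\longrightarrow HP(\Ac),\qquad n=\dim M.
\]
In the frame case this equality holds in $HP(\Hc_n,\Cb_\delta)$. In particular, for every $n\ge1$, the cup product with the cocycle \eqref{det} is an isomorphism
\[
\chi_\vp:HP^\bullet(U(g\ell_n),V_n)\longrightarrow HP^{\bullet+n}(\Hc_n,\Cb_\delta).
\]
\end{theorem}

\begin{proof}
Let $w\in W_n$ be closed. Then $J(w)$ is closed, and Proposition \ref{prop-Xi}, Lemma \ref{lem-key} and Lemma \ref{lem-Psi} give in turn
\[
[J(w)\cdot\Xi^0]=[J(w)\cdot\Xi^1]=[\Psi(\cw(w))]=[\ch(w)].
\]
In the frame case each step takes place within characteristic cochains. There $J$ and $\ch$ are isomorphisms, by Proposition \ref{prop-J} and Theorem \ref{thm-CM}.
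\end{proof}

The same cocycle gives the relative classes. Let $L\subset G$ be a compact connected subgroup with Lie algebra $\Fl$. For $L=SO_n$ in the frame case, the $L$-basic cocycles of $W_n$ give the classes of transversely oriented foliations with arbitrary normal bundle. Choose the basis so that $Y_1,\dots,Y_l$ span $\Fl$, the others span an $L$-invariant complement, and $\nu_L=\vt^1\cdots\vt^l$ gives $L$ volume one. Orient $P/L$ so that the fibre comes last. For an $L$-basic $w\in W_n$, let $J_L(w)$ be the image of $J(w\nu_L)$ under the projection to $V_n\ot_\Kc(\Kc/\Kc\Fl)^{\ot\bullet+1}$. By \eqref{pairing}, this cocyclic module pairs with $C_\Kc(\Ac,V_n)$ into cochains on $\Ac^L=C_c^\infty(P/L)\rtimes\Gamma$.

\begin{corollary}
If $w\in W_n$ is closed and $L$-basic, then $J_L(w)$ is closed, and $J_L(w)\cdot\Xi^0$ represents $\Phi(\oint\cw(w))\in HP(\Ac^L)$. Here $\Phi$ is Connes' map for $P/L$.
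\end{corollary}

\begin{proof}
Neither $w$ nor the image of $k_j$ in $\Kc/\Kc\Fl$ involves $\vt^1,\dots,\vt^l$. Since the complement is $L$-invariant, every term of $d_W\nu_L$ misses one of these variables. So $J(w\,d_W\nu_L)$ has image zero, and $J_L(w)$ is closed. We may therefore replace $\Xi^0$ by $\Xi^1$. By Lemma \ref{lem-key} the product is then the restriction of $\Psi(\cw(w)\cw(\nu_L))$ to $\Ac^L$. Integration along $P\to P/L$ removes the factor $\cw(\nu_L)$. The proof of Lemma \ref{lem-Psi} applies unchanged to $P/L$.
\end{proof}

\subsection{Uniqueness and optimality}

We conclude in the frame case. Any cyclic cocycle $\psi\in C^q_\Kc(\Hc_n,V_N,\Cb_\delta)$ defines, by the product with its class, a map $\chi_\psi:HP(\Kc,V_N)\to HP(\Hc_n,\Cb_\delta)$. No bound on the order of $\psi$ is assumed.

\begin{theorem}\label{thm-rigid}
Let $\psi$ be such a cocycle.
\begin{enumerate}
\item[(i)] If $q<n$, then $\chi_\psi=0$.
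\item[(ii)] If $q=N=n$, then $\chi_\psi$ is a scalar multiple of $\chi_\vp$.
\item[(iii)] If $N<n$, then $\chi_\psi$ kills the fundamental class $[J(1)]\ne0$, whatever the degree $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Mc=\Tot T(\Cc)$, a complex of $\Ic$-modules. By Lemma \ref{lem-T} and Theorem \ref{thm-class}, it has no cohomology below degree $n$, and $H^n(\Mc)=\Ic_n[\Xi^0]$. Each component of an element $x\in\Mc$ factors through some truncation. So $J(w)\cdot x$ is defined for $w$ in the untruncated algebra $W$, and $J(cw)\cdot x=J(w)\cdot cx$ for $c\in\Ic$.

We claim the following. If $x\in\Mc^q$, $q\le n$, factors through $V_N$ and is exact in $\Mc$, then $J(w)\cdot x$ is exact for every cocycle $w\in W_N$. This needs an argument, because a primitive of $x$ need not factor through $V_N$.

Write $\Ic=\Cb[c_1,\dots,c_n]$, and let $y_i\in W$ be the transgression forms, with $d_Wy_i=c_i$. The map $\Lambda(y_1,\dots,y_n)\ot\Ic_N\to W_N$ is a quasi-isomorphism \cite{God,KT}. So we may assume that $w$ is the image of a cocycle $\sum_Iy_I\ot p_I$, with $p_I\in\Ic_N$. For a complex $\Mc'$ of $\Ic$-modules, give $\Lambda(y)\ot\Mc'$ the differential
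\[
y_I\ot u\longmapsto-\sum_i\frac{\partial y_I}{\partial y_i}\ot c_iu+(-1)^{m-|I|}y_I\ot d_{\Mc'}u,
\]
where $|I|$ is the number of factors of $y_I$. The finite filtration by $|I|$ shows that this construction preserves quasi-isomorphisms. Let $\Mc'\subset\Mc$ consist of all elements of degree less than $n$ together with the cocycles of degree $n$. The projection $\Mc'\to H^n(\Mc)$ is an $\Ic$-linear quasi-isomorphism, and it kills $x$. The element $\sum_Iy_I\ot p_Ix$ is a cocycle of $\Lambda(y)\ot\Mc'$, because $\Ic^{>N}x=0$. Its image in $\Lambda(y)\ot H^n(\Mc)$ is zero, so it is exact. By Proposition \ref{prop-J}, $y_I\ot u\mapsto J(y_I)\cdot u$ is a chain map to the periodic complex. This proves the claim.

For (i), apply the claim to $x=q!\,\psi^\sharp$, which represents $[\psi]$. For (ii), choose $c\in\Ic$ such that $x=n!\,\psi^\sharp-c\,\Xi^0$ is exact in $\Mc$. The claim gives $\chi_\psi[J(w)]=\chi_\vp[J(cw)]$. Since the $c_i$ are exact in $W$, we have $[cw]=c(0)[w]$. Hence $\chi_\psi=c(0)\chi_\vp$.

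For (iii), the element $1$ is closed in $W$ itself. So $\chi_\psi[J(1)]$ depends only on the class of $\psi$ in $HC^q(\Cc)$. By Theorem \ref{thm-class}, this class is zero or of the form $c\,S^k[\Xi^0]$. As $N<n$, we have $c_1^n\psi=0$. Thus $c_1^nc=0$ in $\Ic_n$, which forces $c(0)=0$. Then $c$ is exact in $W$, and $\chi_\psi[J(1)]=\chi_\vp[J(c)]=0$.
\end{proof}

\begin{remark}
Theorem \ref{thm-class} classifies twisted cocycles up to cohomology in two settings: under a bound on the order, and with the truncation allowed to grow. We have not computed the groups $HC_\Kc(\Hc_n,V_n,\Cb_\delta)$ with fixed truncation and unbounded order. Theorem \ref{thm-rigid} shows that further classes in degrees at most $n$, if there are any, give no new characteristic maps.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ang} E. Angel, \emph{Cyclic cocycles on twisted convolution algebras}, arXiv:1103.0578.

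\bibitem{BG} J. Block and E. Getzler, \emph{Equivariant cyclic homology and equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994).

\bibitem{Con} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{CM98} A. Connes and H. Moscovici, \emph{Hopf algebras, cyclic cohomology and the transverse index theorem}, Comm. Math. Phys. \textbf{198} (1998), 199--246.

\bibitem{CM05} A. Connes and H. Moscovici, \emph{Background independent geometry and Hopf cyclic cohomology}, arXiv:math/0505475.

\bibitem{Dup} J. L. Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology \textbf{15} (1976).

\bibitem{Fuks} D. B. Fuks, \emph{Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau, 1986.

\bibitem{God} C. Godbillon, \emph{Cohomologies d'alg\`ebres de Lie de champs de vecteurs formels}, S\'eminaire Bourbaki, Exp. 421 (1972/73).

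\bibitem{Gor99} A. Gorokhovsky, \emph{Characters of cycles, equivariant characteristic classes and Fredholm modules}, Comm. Math. Phys. \textbf{208} (1999).

\bibitem{Gor02} A. Gorokhovsky, \emph{Secondary characteristic classes and cyclic cohomology of Hopf algebras}, Topology \textbf{41} (2002).

\bibitem{JLO} A. Jaffe, A. Lesniewski and K. Osterwalder, \emph{Quantum $K$-theory I. The Chern character}, Comm. Math. Phys. \textbf{118} (1988).

\bibitem{KT} F. Kamber and P. Tondeur, \emph{Foliated Bundles and Characteristic Classes}, Lecture Notes in Math. 493, Springer, 1975.

\bibitem{KR} M. Khalkhali and B. Rangipour, \emph{Cup products in Hopf-cyclic cohomology}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005).

\bibitem{KV} S. Kumar and M. Vergne, \emph{Equivariant cohomology with generalized coefficients}, Ast\'erisque \textbf{215} (1993).

\bibitem{Mos} H. Moscovici, \emph{Geometric construction of Hopf cyclic characteristic classes}, Adv. Math. \textbf{274} (2015); arXiv:1404.5936.

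\bibitem{MR09} H. Moscovici and B. Rangipour, \emph{Hopf algebras of primitive Lie pseudogroups and Hopf cyclic cohomology}, Adv. Math. \textbf{220} (2009).

\bibitem{MR11} H. Moscovici and B. Rangipour, \emph{Hopf cyclic cohomology and transverse characteristic classes}, Adv. Math. \textbf{227} (2011).

\bibitem{Ran} B. Rangipour, \emph{Cup products in Hopf cyclic cohomology via cyclic modules}, Homology Homotopy Appl. \textbf{10} (2008).

\bibitem{RS12} B. Rangipour and S. S\"utl\"u, \emph{Cyclic cohomology of Lie algebras}, Doc. Math. \textbf{17} (2012).

\bibitem{RS} B. Rangipour and S. S\"utl\"u, \emph{Characteristic classes of foliations via SAYD-twisted cocycles}, J. Noncommut. Geom. \textbf{9} (2015), 965--998. Section numbers refer to arXiv:1210.5969.

\bibitem{RSY} B. Rangipour, S. S\"utl\"u and F. Yazdani Aliabadi, \emph{Hopf-cyclic cohomology of the Connes--Moscovici Hopf algebras with infinite dimensional coefficients}, arXiv:1705.07651.

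\bibitem{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977).

\end{thebibliography}

\end{document}
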